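\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\eps{\varepsilon}
\def\cW{\mathcal W}
\def\cS{\mathcal S}
\def\cR{\mathcal R}
\def\cD{\mathcal D}
\def\wt{\operatorname{wt}}
\newcommand{\rr}[1]{\sqrt[\mathrm{rr}]{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A real Nullstellensatz for differential operators]{A Real Nullstellensatz for Linear Differential Operators, and Its Limits; Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a real Nullstellensatz and a Positivstellensatz, without denominators, for the Schwartz solutions of linear partial differential equations with polynomial coefficients. They hold for every left ideal of the Weyl algebra that contains a globally elliptic operator or a confining Schr\"odinger operator.

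It follows that the semidefinite programs known as the quantum mechanical bootstrap recover the spectra of these operators, in every dimension. For globally elliptic operators, which include the anharmonic oscillators, we show that the convergence is exponentially fast.

For arbitrary ideals no such theorem is possible. Every analytic (Suslin) subset of $\RR$ is the set of parameters at which some polynomial family of equations has a nonzero Schwartz solution. The same construction rules out an algebraic Nullstellensatz for the $*$-representations of finitely presented $*$-algebras.
\end{abstract}

\maketitle

\section{Introduction}

Cimpri\v c, Helton, McCullough and Nelson \cite{chmn} defined zero sets and real radicals for left ideals in any $*$-algebra, and proved that the two correspond for finitely generated left ideals of the free $*$-algebra. They observed \cite[Example 1.3]{chmn} that the same question can be asked about linear partial differential equations, and that they knew of no result for non-constant coefficients. (For constant coefficients see \cite{sh}.) This article takes up that question for polynomial coefficients.

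Subsection \ref{ss:zeros} recalls the radicals and Subsection \ref{ss:conf} introduces the operators we treat. The results are stated in Subsection \ref{ss:results}.

\subsection{Zero Sets and Radicals in the Weyl Algebra}\label{ss:zeros}

The Weyl algebra $\cW$ is the complex $*$-algebra with hermitian generators $x_1,\dots,x_n$, $D_1,\dots,D_n$ and relations $[x_j,x_k]=[D_j,D_k]=0$, $[D_j,x_k]=-i\delta_{jk}$. It acts on the Schwartz space $\cS=\cS(\RR^n)$ by $D_j=-i\partial_j$. For a left ideal $I$ put
\[
Z(I)=\{\psi\in\cS\mid I\psi=0\},\qquad \sqrt[\cS]{I}=\{a\in\cW\mid aZ(I)=0\}.
\]

Two more radicals make sense in any $*$-algebra. The first, $\sqrt[\cR]{I}$, consists of those $a$ for which $\pi(I)u=0$ implies $\pi(a)u=0$, for every $*$-representation $\pi$ on a pre-Hilbert space and every vector $u$. The second, $\rr I$, is the smallest real left ideal containing $I$. Here $J$ is \emph{real} if $\sum a_i^*a_i\in J+J^*$ forces all $a_i\in J$. By \cite[\S 1.2]{chmn},
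\[
I\subseteq\rr I\subseteq\sqrt[\cR]{I}\subseteq\sqrt[\cS]{I}.
\]
An algebraic identity holds in every representation, and $\cW$ has many representations besides $\cS$. So some hypothesis on $I$ is needed.

\begin{exa}
Let $I=\cW(x_1D_2-x_2D_1-\frac12)$. Then $Z(I)=0$. But $\cW$ also acts on the test functions on the double cover of $\RR^2\setminus\{0\}$, and there $I$ annihilates $f(r)e^{i\varphi/2}$. Hence $\sqrt[\cR]{I}\ne\sqrt[\cS]{I}$. \qed
\end{exa}

\subsection{Confining Operators}\label{ss:conf}

Fix an integer $d\ge1$, and give each $x_j$ weight $1$ and each $D_j$ weight $d$. Write $\wt w$ for the weight of a word $w$ in the generators, and $\cW_k$ for the span of the words of weight at most $k$.

\begin{definition}
An element $P\in\cW$ is \emph{confining} if it is of one of the following two kinds.
\begin{enumerate}
\item[(E)] $P$ is \emph{globally elliptic}: $P\in\cW_m$ for some $m>0$, and the commutative polynomial $p(x,\xi)$ given by its terms of weight $m$ has no zero in $\RR^{2n}\setminus\{0\}$.
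\item[(S)] $P=\sum_j(D_j-A_j)^2+V-E$, where $E\in\RR$, $A_j,V\in\RR[x]$, $V\ge0$ on $\RR^n$, and there is no direction along which $V$ and all $B_{jk}=\partial_jA_k-\partial_kA_j$ are constant.
\end{enumerate}
\end{definition}

\begin{exa}
If $V$ has degree $2d$ and a positive definite leading form, then $-\Delta+V-E$ is of kind (E). After a shift of $V$ and $E$, kind (S) covers every polynomial potential which is bounded below and not constant in any direction. The potential need not tend to infinity. Examples are $x_1^2x_2^2$ and the potential $\sum_{j<k}\|[X_j,X_k]\|^2$ of Yang--Mills matrix mechanics, on two or more traceless hermitian matrices. \qed
\end{exa}

Let $\Sigma$ be the cone of finite sums of elements $a^*a$, $a\in\cW$. Let $\Sigma_x\subset\Sigma$ be the cone of sums of squares in $\RR[x]$, and put $\theta=1+\sum x_j^2$. For a left ideal $I$ containing a confining $P$, define
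\[
Q_I=\Sigma+\{b+b^*\mid b\in I\}+\Sigma_x\,v .
\]
Here $v=0$, unless $P$ is of kind (S) and no $\theta^\nu V$ lies in $\Sigma_x$. In that case $v=V$. In particular $v=0$ if $V$ is a sum of squares. Also $v=0$ whenever $n\le2$, by Scheiderer's theorem \cite{sche} that a nonnegative polynomial in two variables becomes a sum of squares after multiplication by a power of $\theta$.

\subsection{Summary of Results}\label{ss:results}

Our main result is

\begin{thm}\label{thm:main}
Let $I\subseteq\cW$ be a left ideal containing a confining operator.
\begin{enumerate}
\item $Z(I)=0$ if and only if $-1\in Q_I$.
\item $a\in\sqrt[\cS]{I}$ if and only if $\eps-a^*a\in Q_I$ for every $\eps>0$.
\item If $q=q^*$ and $\langle q\psi,\psi\rangle>0$ for all nonzero $\psi\in Z(I)$, then $q\in Q_I$.
\end{enumerate}
If $v=0$, then moreover $\sqrt[\cR]{I}=\sqrt[\cS]{I}$, and $Z(I)=0$ if and only if $\rr I=\cW$.
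\end{thm}

The $\eps$ cannot be omitted. In contrast to the free algebra, $\rr I\ne\sqrt[\cR]{I}$ already occurs for the quartic oscillator in the plane (Proposition \ref{prop:rr}). We do not know whether one can always take $v=0$.

Membership in $Q_I$ is tested by semidefinite programs. Call a hermitian linear functional $L$ on $\cW_{2k}$ \emph{feasible for $P$ at level $k$} if
\begin{equation}\label{eq:sdp}
L(1)=1,\qquad L(a^*a)\ge0\ \ (a\in\cW_k),\qquad L(bP)=0\ \ (bP\in\cW_{2k}),
\end{equation}
and, when $v\ne0$, also $L(f^2v)\ge0$ for $f\in\RR[x]$ with $f^2v\in\cW_{2k}$. For $P=H-E$ this is the \emph{quantum mechanical bootstrap} of Han, Hartnoll and Kruthoff \cite{hhk}. The set of feasible $E$ has been observed numerically to shrink rapidly to the spectrum of $H$ \cite{hhk,bh}, but we know of no earlier proof for a general class of Hamiltonians. Theorem \ref{thm:main} gives convergence, and the next theorem gives a rate. Put
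\[
\delta(P)=\inf\{\|P\psi\|_{L^2}\mid\psi\in\cS,\ \|\psi\|_{L^2}=1\}.
\]
If $H$ is essentially self-adjoint on $\cS$, then $\delta(H-E)$ is the distance from $E$ to the spectrum.

\begin{thm}\label{thm:rate}
Let $H$ be globally elliptic, and let $P=H-E$ with $E$ in a bounded subset of $\CC$. There are $C,c>0$, independent of $E$ and $k$, with the following properties.
\begin{enumerate}
\item If some functional is feasible for $P$ at level $k$, then $\delta(P)\le Ce^{-ck}$.
\item If $\delta(P)>0$, there is an identity $-1=\sum a_i^*a_i+bP+P^*b^*$ all of whose terms have weight at most $C\log(2+1/\delta(P))$.
\end{enumerate}
\end{thm}

Our last result concerns arbitrary ideals. Recall that a subset of $\RR$ is \emph{analytic} if it is empty or a continuous image of $\NN^\NN$, and that some analytic sets are not Borel \cite[\S14]{ke}.

\begin{thm}\label{thm:univ}
For some $n$ there is a family $P_{\lambda,\kappa}\in\cW$, polynomial in $(\lambda,\kappa)\in\RR^2$, such that the sets
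\[
S_\kappa=\{\lambda\in\RR\mid Z(\cW P_{\lambda,\kappa})\ne0\},\qquad\kappa\in\RR,
\]
are exactly the analytic subsets of $\RR$. Moreover, the problem of deciding whether $Z(\cW P)\neq0$, given $n$ and $P$ with coefficients in $\mathbb Q(i)$, is $\Sigma^1_1$-complete.
\end{thm}

By Tarski's theorem, the existence of an algebraic identity of given shape and degree is a semialgebraic condition on $\lambda$. Any criterion assembled from such conditions by countable conjunctions and disjunctions defines a Borel set. This covers real radicals, denominators, and approximate certificates like that of Theorem \ref{thm:main}(2). So no criterion of this kind describes $\sqrt[\cS]{I}$ for all $I$. Corollary \ref{cor:two} gives the same conclusion for $\sqrt[\cR]{J}$, where $J$ is a finitely generated two-sided $*$-ideal of a free $*$-algebra. Such ideals are the subject of \cite{chmn2}.

The closest earlier positive results we know are Schm\"udgen's strict Positivstellensatz for $\cW$ \cite{schm}, which concerns positivity on all of $\cS$ and uses denominators, and the Nullstellens\"atze of Schmitt and Sch\"otz \cite{ss} for two-sided ideals in enveloping algebras. Without the equations in \eqref{eq:sdp}, sums of squares in $\cW$ need not give converging spectral bounds \cite{nav}. On the negative side, Denef and Lipshitz \cite{dl} used Hilbert's tenth problem to show that solvability of linear equations in power series is undecidable. Mehta, Slofstra and Zhao \cite{msz} proved that positivity in tensor products of free algebras is undecidable.

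In Section \ref{sec:bounds} we prove a priori estimates inside the cone $Q_I$. Section \ref{sec:alg} presents the algorithm and proves Theorem \ref{thm:rate}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, by showing that every functional nonnegative on $Q_I$ comes from Schwartz solutions. Section \ref{sec:general}, which is independent of the others, proves Theorem \ref{thm:univ}.

\section{A Priori Bounds as Sums of Squares}\label{sec:bounds}

The goal of this section is

\begin{thm}\label{thm:bounds}
Let $I$ be a left ideal containing a confining operator $P$.
\begin{enumerate}
\item For every $a\in\cW$ there is a constant $C$ with $C-a^*a\in Q_I$.
\item If $L$ is a hermitian functional on $\cW$ with $L(1)=1$ and $L(Q_I)\ge0$, then there is $C$ such that $L(x_i^{2r})\le C^{r+1}r!^2$ for all $i$ and $r$.
\end{enumerate}
\end{thm}

Constants $C,c>0$ may change from line to line. We often use Young's inequality,
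\[
\eta\,a^*a+\eta^{-1}b^*b-(a^*b+b^*a)\in\Sigma\qquad(\eta>0).
\]
We also use Reznick's theorem \cite{re}: if $\Phi(t)$ is a positive definite real form, then $|t|^{2j}\Phi$ is a sum of squares of forms for all large $j$.

\subsection{Globally Elliptic Operators}

Let $P$ be of kind (E). Since $p(0,\xi)\neq0$ for $\xi\ne0$, $d$ divides $m$. For $\Lambda\ge1$ define the \emph{normalized} words $\hat w=\Lambda^{-\wt w}w$, and put $\hat P=\Lambda^{-m}P$. All constants in this subsection are independent of $\Lambda$. They remain valid when the constant term of $P$ varies in a bounded set.

\begin{lemma}\label{lem:garding}
For every sufficiently large multiple $K$ of $d$ there is $C$ such that
\[
C+C\sum_{\wt w=K-m}(\hat w\hat P)^*(\hat w\hat P)-\Omega,\qquad\text{where }\ \Omega=\sum_{\wt w\le K}\hat w^*\hat w,
\]
is a sum of hermitian squares of elements of $\cW_K$.
\end{lemma}

\begin{proof}
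We first work with commuting variables. Let $t(x,\xi)$ be the vector of all monomials of weight $d$. Every monomial whose weight is divisible by $d$ is a monomial in $t$. So $|p|^2=F(t(x,\xi))$ for a real form $F$ of degree $2m/d$.

The cone $\{\pm t(x,\xi)\mid(x,\xi)\in\RR^{2n}\}$ is the real zero set of the quadratic Veronese relations. Let $G$ be the sum of their squares. Since $F$ is even, it is positive on this cone away from $0$. By compactness, $|t|^4F+C|t|^{2m/d}G-\eps|t|^{4+2m/d}$ is positive definite for suitable $C,\eps>0$. Apply Reznick's theorem and substitute $t=t(x,\xi)$. For every large multiple $K$ of $d$ we get
\begin{equation}\label{eq:comm}
C\sum_{\wt w=K-m}|wp|^2-\sum_{\wt w=K}w^2=\sum_i g_i^2 ,
\end{equation}
with each $g_i$ homogeneous of weight $K$.

Since $[\hat D_j,\hat x_j]=-i\Lambda^{-d-1}$, reordering a normalized word changes it by normalized words of lower weight, with coefficients bounded independently of $\Lambda$. So \eqref{eq:comm} lifts to
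\[
C\sum_{\wt w=K-m}(\hat w\hat P)^*(\hat w\hat P)-\Omega=\sum_i\hat g_i^*\hat g_i-f,
\]
where $f$ is hermitian, has weight $s<2K$, and has bounded coefficients.

It suffices to show, for every such $f$ and every $\eta>0$, that $\eta\Omega+C_\eta-f$ is a sum of hermitian squares from $\cW_K$. We use induction on $s$, the case $s=0$ being trivial. Because $d$ divides $K$, a monomial of weight $s\ge1$ has a divisor of weight $\min(s,K)$. The complementary factor has weight less than $s/2$. So modulo $\cW_{s-1}$, $f$ is a sum of terms $\gamma\hat w_1^*\hat w_2+\bar\gamma\hat w_2^*\hat w_1$ with $\wt w_1\le K$ and $\wt w_2<s/2$. Young's inequality bounds such a term by a small multiple of $\hat w_1^*\hat w_1$ plus a multiple of $\hat w_2^*\hat w_2\in\cW_{s-1}$.
\end{proof}

If $L$ is feasible at level $k$, then $\|a\|=L(a^*a)^{1/2}$ is a seminorm on $\cW_k$ which vanishes on $\cW_{k-m}P$.

\begin{lemma}\label{lem:moments}
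There are $k_0$ and $C$ with the following property. If $L$ is feasible for $P$ at level $k$, $j$ is an integer with $1\le j\le k/k_0$, and $w$ is a word of length at most $6j$, then $w\in\cW_k$ and
\[
\|w\|\le C^j\,j^{\wt w/(d+1)}.
\]
\end{lemma}

\begin{proof}
Fix $K>d$ as in Lemma \ref{lem:garding}, and take $k_0=K+7d$ and $\Lambda=j^{1/(d+1)}$. Let $\mu_s=\max_{\wt w\le s}\|\hat w\|$. That lemma gives $\mu_K\le C$.

Let $\wt w=s$ with $K<s\le6dj$. Write $w=w_0w_1$ with $K-d<\wt w_0\le K$. Multiply the identity of Lemma \ref{lem:garding} by $\hat w_1^*$ on the left and $\hat w_1$ on the right, and apply $L$. This yields
\[
\|\hat w\|\le C\|\hat w_1\|+C\max_{\wt w'=K-m}\|\hat w'[\hat P,\hat w_1]\|.
\]
The element $\hat w'[\hat P,\hat w_1]$ is a combination of normalized words of weight at most $K+\wt w_1-d-1<s$. The absolute values of its coefficients sum to at most $Cs\Lambda^{-d-1}\le6dC$. Hence $\mu_s\le C\mu_{s-1}$, and so $\mu_{6dj}\le C^j$.
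\end{proof}

\subsection{Schr\"odinger Operators}\label{ss:schr}

Let $P$ be of kind (S), and put $\Pi_j=D_j-A_j$. Write $a\preceq b$ for $b-a\in Q_I$, and $|F|^2=F^*F$ for a column $F$ over $\cW$. The commutator estimates below are algebraic relatives of those in \cite{hem}.

Fix $\nu$ with $\theta^\nu V\in\Sigma_x+\Sigma_xv$. Let $W_0$ be the column of all monomials in $x$ of degree at most $\nu$, scaled so that $|W_0|^2=\theta^\nu$. We use the polynomial weights
\[
W=W_0\otimes(x_i^r/r!)_{0\le r\le k},\qquad 1\le i\le n,\quad k\ge0 .
\]
Each $\partial_jW$ equals $MW$ for a constant matrix $M$ whose norm is bounded independently of $k$. Hence $C|W|^2-\sum_j|\partial_jW|^2\in\Sigma_x$ with $C$ independent of $k$. For $g\in\RR[x]$ put $[g]=g^2|W|^2$. Both $[g]$ and $V[g]$ lie in $Q_I$.

\begin{lemma}\label{lem:markov}
For every $g\in\RR[x]$ there is a constant $C_g$, independent of $k$, such that $[g]\preceq C_g[1]$.
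\end{lemma}

\begin{proof}
For $f\in\RR[x]$ we have $fPf=\frac12(f^2P+Pf^2)+|\nabla f|^2$. Summing over the entries $f$ of $gW$ gives
\begin{equation}\label{eq:ims}
\sum_j|\Pi_jgW|^2+V[g]\preceq C[g]+C\sum_j[\partial_jg].
\end{equation}
For $f=\partial_jg$ we have $f=i[\Pi_j,g]$ and $f\Pi_j=\Pi_jf+i(\partial_jf)$. Therefore
\[
[f]=i(\Pi_jfW)^*(gW)-i(gW)^*(\Pi_jfW)+g(\partial_jf)|W|^2 .
\]
By Young's inequality, $[f]\preceq\eta\big(|\Pi_jfW|^2+[\partial_jf]\big)+C_\eta[g]$.

Put $a_r=\sum_{|\alpha|=r}[\partial^\alpha g]$. Applying the last inequality and \eqref{eq:ims} to the derivatives of $g$, we get
\[
a_{r+1}\preceq\eta(a_{r+1}+a_{r+2})+C_\eta a_r\qquad\text{for every }\eta>0.
\]
Since $a_r=0$ for $r>\deg g$, descending induction gives $a_{r+1}\preceq C_ga_r$ for all $r$. With \eqref{eq:ims} we conclude that, for every $g$,
\begin{equation}\label{eq:markov}
[\partial_jg]\preceq C_g[g],\qquad|\Pi_jgW|^2\preceq C_g[g],\qquad V[g]\preceq C_g[g].
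\end{equation}

Next, $V[\eta Vg-g]\in Q_I$, so $2[Vg]\preceq\eta V[Vg]+\eta^{-1}V[g]$. Taking $\eta$ small and using \eqref{eq:markov} gives $[Vg]\preceq C_g[g]$. Similarly, for $B=B_{jl}=-i[\Pi_j,\Pi_l]$ we have
\[
[Bg]=-i(\Pi_jBgW)^*(\Pi_lgW)+i(\Pi_lBgW)^*(\Pi_jgW).
\]
Taking hermitian parts and using Young's inequality and \eqref{eq:markov} gives $[Bg]\preceq C_g[g]$.

So the polynomials $g$ satisfying the lemma form a vector space which contains $1$ and is stable under differentiation and under multiplication by $V$ and the $B_{jl}$. By the Leibniz rule it contains the unital algebra $\mathcal A$ generated by $V$, the $B_{jl}$ and all their derivatives.

It remains to show that $\mathcal A=\RR[x]$. Choose linear coordinates in which $x'=(x_1,\dots,x_e)$ spans the linear forms in $\mathcal A$. Suppose $g\in\mathcal A\setminus\RR[x']$, and take $g$ of least degree. Then every $\partial_jg$ lies in $\RR[x']$. So $g$ is an element of $\RR[x']$ plus a nonzero linear form in the remaining variables, and this form lies in $\mathcal A$. This is a contradiction, so $\mathcal A=\RR[x']$. The hypothesis in (S) forces $e=n$.
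\end{proof}

\subsection{Proof of Theorem \ref{thm:bounds}}

\begin{proof}
A hermitian functional which is nonnegative on $Q_I$ vanishes on $I$, because $I$ is a complex subspace. So for kind (E), part (1) follows from Lemma \ref{lem:garding} with $\Lambda=1$, and part (2) follows from Lemma \ref{lem:moments} with $j=r$.

Let $P$ be of kind (S). Lemma \ref{lem:markov} with $k=0$ gives $g^2\preceq g^2\theta^\nu\preceq C_g\theta^\nu$ for all $g\in\RR[x]$. In particular $\theta^{\nu+1}\preceq C\theta^\nu$. Also $\theta^\nu\preceq\eta\theta^{\nu+1}+C_\eta$, because a polynomial in $\tau$ which is nonnegative on $[0,\infty)$ has the form $\sigma_0+\tau\sigma_1$ with sums of squares $\sigma_0,\sigma_1$. Hence $\theta^\nu\preceq C$.

So the vector space $\mathcal M=\{a\mid a^*a\preceq C\text{ for some }C\}$ contains $\CC[x]$. Suppose it contains all operators of order at most $r$ in $D$, and let $a$ be one of them. Write $\sum_jD_j^2a=aP+b_0+\sum_jD_jb_j$ with all $b_j$ of order at most $r$. Multiplying by $a^*$ and taking hermitian parts gives
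\[
\sum_j(D_ja)^*(D_ja)\preceq\tfrac12\sum_j(D_ja)^*(D_ja)+\tfrac12a^*a+\tfrac12\sum_{j\ge0}b_j^*b_j .
\]
Thus $D_ja\in\mathcal M$, and (1) follows by induction on $r$.

For (2) put $m_r=L(\theta^\nu x_i^{2r})/r!^2\ge0$. Lemma \ref{lem:markov} with $g=x_i$ gives $\sum_{r\le k+1}r^2m_r\le C\sum_{r\le k}m_r$ for every $k$. Hence $\sum_{r^2>2C}m_r\le\sum_{r^2\le2C}m_r$, so the $m_r$ are bounded.
\end{proof}

\section{An Algorithm for Computing Spectra}\label{sec:alg}

\subsection{The Bootstrap Algorithm}

The input is a confining operator $P=H-E$ and a hermitian $q\in\cW$. For $k=1,2,\dots$ do the following.
\begin{enumerate}
\item Decide whether some functional is feasible for $P$ at level $k$. This is a linear matrix inequality in the values of $L$ on $\cW_{2k}$.
\item If there is none, stop and report that $H\psi=E\psi$ has no nonzero Schwartz solution.
\item Otherwise, if $q\in\cW_{2k}$, output the infimum $\gamma_k$ of $L(q)$ over all feasible $L$.
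\end{enumerate}

\begin{cor}[of Theorem \ref{thm:main}]
The algorithm stops if and only if $Z(\cW P)=0$. Otherwise $\gamma_k$ increases to the infimum $\gamma$ of $\langle q\psi,\psi\rangle$ over the unit vectors $\psi\in Z(\cW P)$.
\end{cor}

\begin{proof}
Each such $\psi$ gives a functional which is feasible at every level. Conversely, a given element of $Q_{\cW P}$ is nonnegative under all feasible functionals of sufficiently high level. Apply this to $-1$ if $Z(\cW P)=0$, and otherwise to $q-\gamma'$ with $\gamma'<\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

The idea is that the truncated characteristic function of a feasible functional is an approximate null vector of $P$.

\begin{proof}
Let $L$ be feasible at level $k$. We may assume that $k$ is large. Put $N=\lfloor k/k_0\rfloor$, and normalize words with $\Lambda=N^{1/(d+1)}$. By Lemma \ref{lem:moments}, $|L(\hat w)|\le\|\hat w\|\le C^N$ for all words of length at most $6N$.

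Consider the formal power series $U=e^{is\cdot x}e^{it\cdot D}$ in $(s,t)\in\RR^{2n}$. Let $U^{(j)}$ be its homogeneous part of degree $j$, and let $U_N=\sum_{j\le N}U^{(j)}$. We have
\begin{equation}\label{eq:formal}
U^*U=1,\qquad[U,x_i]=t_iU,\qquad[D_i,U]=s_iU,\qquad Ua=\rho(a)U,
\end{equation}
where $\rho$ is the representation of $\cW$ with $\rho(x_i)=t_i-i\partial_{s_i}$ and $\rho(D_i)=-i\partial_{t_i}$. A Fourier transform in $s$ followed by a shear turns $\rho$ into the usual action of $\cW$ in $n$ of the $2n$ variables. Hence
\begin{equation}\label{eq:gap}
\delta(P)\|f\|_{L^2}\le\|\rho(P)f\|_{L^2}\qquad\text{for }f\in C_c^\infty(\RR^{2n}).
\end{equation}
We shall apply this to a cutoff of the polynomial $\phi=L(U_N)$.

\emph{Step 1: truncation errors.} Let $\mathcal B$ be the real box $|s_i|\le\eps\Lambda^d$, $|t_i|\le\eps\Lambda$. On the complex polydisc with twice these radii, $U^{(j)}$ is a combination of normalized words of length $j$ whose coefficients have absolute sum at most $(4n\eps N)^j/j!$. For small $\eps$ this is at most $e^N$ for all $j$, and at most $(8en\eps)^{N/2}$ for $j\ge N/2$. So we can fix $\eps>0$, independent of $N$, such that on this polydisc
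\begin{equation}\label{eq:tail}
|L(a\,U^{(j)*}U^{(j')}b)|\le e^{-3N}\qquad\text{if }N/2\le\max(j,j')\le N,
\end{equation}
for all normalized words $a,b$ of length at most $2N$.

By \eqref{eq:formal}, $U_N^*U_N-1$ is a sum of terms $U^{(j)*}U^{(j')}$ with $j+j'>N$. So for such $b$,
\begin{equation}\label{eq:unitary}
\|U_Nb\|\le\|b\|+e^{-N}\qquad\text{on }\mathcal B.
\end{equation}
For fixed $a\in\cW$, the polynomial $\rho(a)\phi-L(U_Na)$ has no terms of degree below $N-O(1)$, again by \eqref{eq:formal}. So it involves only the $U^{(j)}$ with $j\ge N/2$. By \eqref{eq:tail} and Cauchy's estimates,
\begin{equation}\label{eq:inter}
|\rho(a)\phi-L(U_Na)|\le Ce^{-N}\qquad\text{on }\mathcal B.
\end{equation}
In particular $|\rho(P)\phi|\le Ce^{-N}$ on $\mathcal B$.

\emph{Step 2: decay.} We claim that for each fixed word $a$,
\begin{equation}\label{eq:decay}
|\rho(a)\phi|\le Ce^{-cN}\qquad\text{on }\mathcal B\setminus\tfrac12\mathcal B .
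\end{equation}
Suppose $|t_i|\ge\eps\Lambda/2$. Let $l=\lfloor\eta N\rfloor$, where $0<\eta<\frac12$ is chosen below. Commuting $U_N$ with $\hat x_i$ a total of $l$ times gives
\[
(t_i/\Lambda)^l\,U_{N-l}=\sum_{r=0}^l(-1)^r\binom lr\hat x_i^{\,r}\,U_N\,\hat x_i^{\,l-r}.
\]
Lemma \ref{lem:moments} with $j=l$ gives $\|\hat x_i^{\,r}\|\le C^l\eta^{r/(d+1)}$ and $\|\hat x_i^{\,l-r}\hat a\|\le C^l\eta^{(l-r)/(d+1)}$. By the Cauchy--Schwarz inequality and \eqref{eq:unitary},
\[
|L(U_{N-l}\hat a)|\le(4/\eps)^l\big(C^{2l}\eta^{l/(d+1)}+C^le^{-N}\big).
\]
For small fixed $\eta$ this is $O(e^{-cN})$. By \eqref{eq:tail} the same bound holds for $L(U_N\hat a)$. Since $a$ is $\hat a$ times a fixed power of $N$, \eqref{eq:inter} gives \eqref{eq:decay}. If instead $|s_i|\ge\eps\Lambda^d/2$, use $\hat D_i$ in place of $\hat x_i$.

\emph{Step 3: conclusion.} Take a smooth cutoff $\chi$ supported in $\mathcal B$ and equal to $1$ on $\frac12\mathcal B$, with each derivative bounded independently of $N$. Then $\rho(P)(\chi\phi)$ is $\chi\rho(P)\phi$ plus a fixed finite sum of terms $(\partial^\gamma\chi)\rho(a_\gamma)\phi$ with $\gamma\ne0$. The volume of $\mathcal B$ is $O(N^n)$, so $\|\rho(P)(\chi\phi)\|_{L^2}\le Ce^{-cN}$.

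On the other hand, if all $|s_i|,|t_i|\le r$, then Lemma \ref{lem:moments} gives
\[
|\phi-1|\le\sum_{j\ge1}(2nrC)^jj^j/j!\le\tfrac12
\]
for a fixed small $r$. So $\|\chi\phi\|_{L^2}\ge c$, and \eqref{eq:gap} proves (1).

For (2), let $k$ be a large multiple of $d$. Let $Q_k$ be the cone of all $\sum a_i^*a_i+bP+P^*b^*$ with $a_i\in\cW_k$ and $bP\in\cW_{2k}$. The space $\cW_{2k}$ is spanned by $\cW_k^*\cW_k$. So Lemma \ref{lem:garding} with $K=k$ shows that $1$ is an interior point of $Q_k$ in the hermitian part of $\cW_{2k}$. If $-1\notin Q_k$, a separating functional, normalized at $1$, is feasible at level $k$. By (1) this is impossible once $Ce^{-ck}<\delta(P)$.
\end{proof}

\section{A Nullstellensatz for $\cW$}\label{sec:main}

\subsection{Positive Linear Functionals and Schwartz Functions}

Every confining operator has the form
\begin{equation}\label{eq:ell}
P=P_0(D)+\sum_{|\beta|<\ell}f_\beta(x)D^\beta ,
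\end{equation}
where $P_0$ is a form of degree $\ell\ge1$ without zeros in $\RR^n\setminus\{0\}$.

\begin{thm}\label{thm:int}
Let $L$ be a positive functional on $\cW$ with $L(x_i^{2r})\le C^{r+1}r!^2$ for all $i,r$. Suppose $L(\cW P)=0$ for some $P$ of the form \eqref{eq:ell}. Then there are countably many $\psi_j\in\cS$ with $L(a^*a)=\sum_j\|a\psi_j\|_{L^2}^2$ for all $a\in\cW$.
\end{thm}

No growth condition is imposed on the moments of the $D_i$.

\begin{proof}
Let $\cD=\cW u$ be the GNS pre-Hilbert space of $L$, and write $\partial_j=iD_j$.

\emph{Step 1: a pointwise inner product.} Fix $a\in\cW$. Then $a^*x_i^{2r}=\sum_{l\le l_0}\binom{2r}{l}x_i^{2r-l}b_l$, where $l_0$ and the $b_l$ do not depend on $r$. By the Cauchy--Schwarz inequality, $\|x_i^rau\|\le C_a^{r+1}r!$. So every vector of $\cD$ is analytic for each of the commuting symmetric operators $x_i$. By Nelson's analytic vector theorem \cite{ne}, their closures are self-adjoint and have a joint spectral measure. The associated measures $\mu_{y,z}$, for $y,z\in\cD$, each have a finite exponential moment.

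For $f\in\CC[x]$ we have $\langle(\partial_jf)y,z\rangle=-\langle f\partial_jy,z\rangle-\langle fy,\partial_jz\rangle$. So the distribution $\partial_j\mu_{y,z}-\mu_{\partial_jy,z}-\mu_{y,\partial_jz}$ annihilates all polynomials. Its Fourier transform is analytic near $\RR^n$, so it is zero. Consequently all derivatives of $\mu_{y,z}$ are finite measures, and $\mu_{y,z}$ has a smooth density $(y,z)(x)$. For each $x$ this is a positive semidefinite form on $\cD$, and
\begin{equation}\label{eq:leib}
(fy,z)=f\cdot(y,z),\qquad\partial_j(y,z)=(\partial_jy,z)+(y,\partial_jz).
\end{equation}

We can therefore multiply vectors by test functions. The space $C_c^\infty(\RR^n)\otimes_{\CC[x]}\cD$ carries the semidefinite form $\int(\cdot,\cdot)\,dx$, for which the $D_j$ are symmetric and commute. Reznick's theorem, applied to $|P_0(\xi)|^2-\eps|\xi|^{2\ell}$, gives $\ell'\ge\ell$ such that on this space
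\begin{equation}\label{eq:coercive}
\sum_{|\gamma|=\ell'}\|\partial^\gamma y\|^2\le C\sum_{|\gamma|=\ell'-\ell}\|\partial^\gamma P_0(D)y\|^2 .
\end{equation}

\emph{Step 2: analyticity.} We adapt the classical proof of analytic regularity \cite[\S7.5]{ho}. Let $B_r$ be the ball of radius $r$ about an arbitrary fixed point, and put
\[
M_k(r)^2=\max_{|\alpha|=k}\int_{B_r}(\partial^\alpha u,\partial^\alpha u)\,dx,\qquad\Phi_k=\sup_{0<r<1}\frac{(1-r)^kM_k(r)}{k!}.
\]
Let $k$ be large and $s=(1-r)/k$. Take a cutoff $\chi$ supported in $B_{r+s}$ and equal to $1$ on $B_r$, with $|\partial^\gamma\chi|\le Cs^{-|\gamma|}$ for $|\gamma|\le\ell'$. Apply \eqref{eq:coercive} to $y=\chi\partial^\alpha u$ with $|\alpha|=k-\ell'$.

The terms in which $j\ge1$ derivatives fall on $\chi$ are at most $Cs^{-j}M_{k-j}(r+s)$. In the remaining term, substitute $P_0(D)u=-\sum f_\beta D^\beta u$. There are at most $k^l$ ways for $l$ derivatives to fall on the polynomial $f_\beta$. Each leaves a derivative of $u$ of order $k-j$, where $j=\ell-|\beta|+l>l$, and $k^l\le s^{-j}$. So for some fixed $J$,
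\[
M_k(r)\le C\sum_{j=1}^Js^{-j}M_{k-j}(r+s).
\]
The factors $k^j\frac{(k-j)!}{k!}(1-\frac1k)^{j-k}$ are bounded for $j\le J$. Hence $\Phi_k\le C\sum_{j=1}^J\Phi_{k-j}$, and so $\Phi_k\le C^{k+1}$. By \eqref{eq:leib} and the Sobolev embedding $W^{n,1}\subset L^\infty$,
\begin{equation}\label{eq:analytic}
(\partial^\alpha u,\partial^\alpha u)\le C^{|\alpha|+1}\alpha!^2\qquad\text{on }B_{1/2}.
\end{equation}
Using \eqref{eq:leib} again, every function $K_{\alpha\beta}=(\partial^\alpha u,\partial^\beta u)$ is real analytic.

\emph{Step 3: construction of the solutions.} For $x_0\in\RR^n$, let $\mathcal H_{x_0}$ be the Hilbert space obtained from $\cD$ and the form $(\cdot,\cdot)(x_0)$. By \eqref{eq:analytic}, the series
\[
\Psi_{x_0}(x)=\sum_\alpha\frac{(x-x_0)^\alpha}{\alpha!}\,\partial^\alpha u
\]
converges in $\mathcal H_{x_0}$ on a ball about $x_0$. On this ball $\langle\partial^\alpha\Psi_{x_0},\partial^\beta\Psi_{x_0}\rangle=K_{\alpha\beta}$, because both sides are analytic and, by \eqref{eq:leib}, have the same Taylor series at $x_0$.

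The derivatives of $\Psi_{x_0}$ at any one point of the ball span a dense subspace of $\mathcal H_{x_0}$. So on the intersection of two such balls, the two functions differ by a unique constant unitary. Since $\RR^n$ is simply connected, they glue to an analytic map $\Psi\colon\RR^n\to\mathcal H_0$ with $\langle\partial^\alpha\Psi,\partial^\beta\Psi\rangle=K_{\alpha\beta}$. Hence
\[
\int\|a\Psi\|^2dx=\int(au,au)\,dx=L(a^*a)\qquad(a\in\cW).
\]
Let $\psi_j$ be the coordinates of $\Psi$ in an orthonormal basis. Then $a\psi_j\in L^2$ for all $a\in\cW$, so $\psi_j\in\cS$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
We begin with (3), using the usual separation argument for archimedean cones, as in \cite{hm}. By Theorem \ref{thm:bounds}(1) and Young's inequality, $1$ is an algebraic interior point of $Q_I$ in the hermitian part of $\cW$. Suppose $q\notin Q_I$. By the Hahn--Banach theorem there is a hermitian functional $L$ with $L(1)=1$, $L(Q_I)\ge0$ and $L(q)\le0$. It vanishes on $I$.

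By Theorem \ref{thm:bounds}(2), Theorem \ref{thm:int} applies to $L$. The resulting $\psi_j$ are not all zero. They lie in $Z(I)$, since $L(b^*b)=0$ for $b\in I$. By polarization, $L(q)=\sum_j\langle q\psi_j,\psi_j\rangle>0$, a contradiction.

Every $q\in Q_I$ satisfies $\langle q\psi,\psi\rangle\ge0$ on $Z(I)$. This gives the ``if'' parts of (1) and (2). The ``only if'' parts are (3) with $q=-1$ and $q=\eps-a^*a$.

Finally let $v=0$. If $\eps-a^*a\in Q_I$ and $\pi(I)u=0$, then $\|\pi(a)u\|^2\le\eps\|u\|^2$. So (2) gives $\sqrt[\cS]{I}\subseteq\sqrt[\cR]{I}$. And $-1\in Q_I$ implies $1\in\rr I$.
\end{proof}

\subsection{Relation between $\rr I$ and $\sqrt[\cR]{I}$}

\begin{prop}\label{prop:rr}
Let $n=2$ and $H_j=D_j^2+x_j^4$. Let $E_0$ be the lowest eigenvalue of $D^2+x^4$, and let $I=\cW(H_1+H_2-2E_0)$. Then $H_1-E_0\in\sqrt[\cR]{I}\setminus\rr I$.
\end{prop}

\begin{proof}
Let $\psi$ be the real normalized ground state of $D^2+x^4$. Then $Z(I)=\CC\,\psi\otimes\psi$, so $H_1-E_0\in\sqrt[\cS]{I}=\sqrt[\cR]{I}$.

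Now work in one variable, and put $R=x^4-E$ with $E$ real. The module generated by $u$ with the relation $\partial^2u=Ru$ is free over $\CC[x]$ on $u$ and $\partial u$. Let $\mu$ be a functional on $\CC[x]$ with real moments $m_j$, and differentiate it as a distribution. The matrix of functionals
\[
\begin{pmatrix}\mu&\frac12\mu'\\[1mm]\frac12\mu'&\frac12\mu''-R\mu\end{pmatrix}
\]
defines a hermitian form on the module for which $x$ is symmetric. The operator $\partial$ is skew-symmetric exactly when $\mu'''=4R\mu'+2R'\mu$, that is, when
\[
(4j+8)m_{j+3}=4jEm_{j-1}+j(j-1)(j-2)m_{j-3}\qquad(j\ge0).
\]
Take $m_0,m_1,m_2$ to be the moments of $\psi^2$. We obtain hermitian functionals $L_E(a)=\langle au,u\rangle$, and the Gram matrix of the basis $x^ju$, $x^j\partial u$ depends continuously on $E$.

At $E=E_0$ this is the Gram matrix of the functions $x^j\psi$, $x^j\psi'$. These are linearly independent. Otherwise $\psi'/\psi$ would be a rational solution of $r'+r^2=R$. It would then be asymptotic to $\pm x^2$ with the same sign at both ends of $\RR$, making $\psi$ unbounded.

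Hence there are $\eps_k>0$ such that $L^{(k)}=L_{E_0+\eps_k}\otimes L_{E_0-\eps_k}$ is nonnegative on the hermitian squares of $\cW_k$. Let
\[
J=\{b\in\cW\mid L^{(k)}(b^*b)=0\text{ for all large }k\}.
\]
If $b\in J$ and $a\in\cW$, then $L^{(k)}(ab)=0$ for large $k$, by the Cauchy--Schwarz inequality. It follows that $J$ is a real left ideal. It contains $I$, because each $L^{(k)}$ vanishes on $I$. But $L^{(k)}((H_1-E_0)^2)=\eps_k^2\ne0$.
\end{proof}

\section{The Radicals $\sqrt[\cS]{I}$ and $\sqrt[\cR]{J}$ for General Ideals}\label{sec:general}

We now prove Theorem \ref{thm:univ}. We first translate recurrences into differential equations, and then use a recurrence to search for an infinite branch of a tree. In this section $0\in\NN$.

\subsection{Recurrences}

Let $\mathfrak s$ be the space of rapidly decreasing functions of $k\in\NN^p$. Let $T_i$ be the shift $(T_iu)(k)=u(k+e_i)$, and let $Z_i$ be multiplication by the indicator function of $\{k_i=0\}$. A \emph{recurrence system} is a finite homogeneous linear system, in finitely many unknowns from $\mathfrak s$, whose coefficients are noncommutative polynomials in the $k_i$, $T_i$ and $Z_i$.

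Functions of fewer variables are regarded as supported where the unused coordinates vanish. Summation over $k_i$ is available in recurrence systems. Indeed, the equation $u'-T_iu'=u$ has exactly one solution $u'\in\mathfrak s$, and $Z_iu'=\sum_{k_i}u$.

\begin{lemma}\label{lem:rec}
From a recurrence system one can compute $P\in\cW$, with $n=2p+1$, such that $Z(\cW P)$ is isomorphic to its solution space. If the system depends polynomially on real parameters, with coefficients in $\mathbb Q(i)$, then so does $P$.
\end{lemma}

\begin{proof}
Let $a_i',a_i''$ $(i\le p)$ be the annihilation operators on $\cS(\RR^{2p})$. The Hermite expansion identifies $\mathfrak s$ with the joint kernel of the operators $a_i'^*a_i'-a_i''^*a_i''$. On this kernel, $a_i'^*a_i'$ acts as $k_i$ and $b_i=a_i'a_i''$ acts as $(k_i+1)T_i$. Also $(b_i^*u)(k)=k_iu(k-e_i)$.

So $u'=T_iu$ is equivalent to $(k_i+1)u'=b_iu$. Likewise $u'=Z_iu$ is equivalent to $k_iu'=0$ together with $u-u'=b_i^*u''$, for a uniquely determined $u''\in\mathfrak s$. Introducing such auxiliary unknowns, we get an equivalent system of differential equations for $u_0,\dots,u_{r-1}\in\cS(\RR^{2p})$.

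Take one more variable $y$ and put $\mathfrak d=\partial_y+y$. The Schwartz solutions of $\mathfrak d^r\psi=0$ are the functions $\psi=\sum_{i<r}u_i\,y^ie^{-y^2/2}$. By Taylor's formula, the operator $\sum_{j<r}\frac{(-y)^j}{i!\,j!}\mathfrak d^{i+j}$ maps $\psi$ to $u_ie^{-y^2/2}$. So the system becomes $R_1\psi=\dots=R_s\psi=0$ in a single unknown. Take $P=\sum R_j^*R_j$.
\end{proof}

\subsection{Trees}

A \emph{labelled tree} is a decidable set $\mathcal T$ of finite sequences in $\NN$, closed under initial segments, together with a computable assignment $\sigma\mapsto\vartheta_\sigma$ on its nonempty members. Each label $\vartheta_\sigma$ is an affine function of $(\lambda,\kappa)$ with coefficients in $\ZZ[i]$.

\begin{prop}\label{prop:tree}
From a labelled tree one can compute a recurrence system, depending polynomially on $(\lambda,\kappa)$, with the following properties.
\begin{enumerate}
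\item If the system has a nonzero solution, then $\mathcal T$ has an infinite branch on which $|\vartheta_\sigma(\lambda,\kappa)|<1$ for all but finitely many $\sigma$.
\item If $\mathcal T$ has an infinite branch on which $|\vartheta_\sigma(\lambda,\kappa)|\le\frac34$ throughout, then the system has a nonzero solution.
\end{enumerate}
\end{prop}

\begin{proof}
The polynomial $\pi(a,b)=(a+b)^2+a+1$ is injective on $\NN^2$ and exceeds both arguments. Write $\langle\cdots\rangle$ for its iterates. Decode integers into sequences by the rules
\[
\sigma(0)=\emptyset,\qquad\sigma\big(\pi(k,\pi(a,b))\big)=(\sigma(k),a).
\]
The function $\sigma$ is computable on its decidable domain, and $\sigma(k)$ has length at most $k$.

Consider the tuples $(k,a,l,e)$ such that $(\sigma(k),a)$ is a member of $\mathcal T$ of length $l$, and $e\in\NN^{12}$ lists the positive and negative parts of the real and imaginary parts of the coefficients of its label. These tuples form a decidable set. By Matiyasevich's theorem \cite{ma}, one can compute an integer polynomial $F$ such that this set is $\{(k,a,l,e)\mid\exists y\in\NN^r\ F(k,a,l,e,y)=0\}$. Put $z=(a,e,y)$ and
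\[
G(k,k',l,z)=F^2+\big(k'-\pi(k,\pi(a,\langle l,e,y\rangle))\big)^2 .
\]
A zero of $G$ is determined by its coordinate $k'$, which exceeds all its other coordinates. At such a zero, $\sigma(k')\in\mathcal T$ is a one-step extension of $\sigma(k)$. Its label is $\vartheta(z)$, for one fixed polynomial $\vartheta$ in $z,\lambda,\kappa$.

The main unknown is $u(k,k',l,z)$. We also use $h(k,k',l,z,j)$ and $w(k,k',l)$, and we abbreviate
\[
\bar u=\sum_zu,\qquad f(k')=\sum_{k,l}\bar u(k,k',l),\qquad g(k)=\sum_lw(k,0,l).
\]
The equations are
\begin{gather}
Gu=0,\qquad Z_jh=u,\qquad T_jh=\vartheta(z)h,\label{eq:r1}\\
(k'+1)(w-\bar u)=(k'+1+l)\,T_{k'}w,\label{eq:r2}\\
k\,\big(f(k)-g(k)\big)=0.\label{eq:r3}
\end{gather}
To express $f(k)$ in \eqref{eq:r3}, introduce $\tilde f(k,k')$ with $(k-k')\tilde f=0$ and $\sum_k\tilde f=f(k')$. Then $f(k)=\sum_{k'}\tilde f$. So this is a recurrence system.

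For $w\in\mathfrak s$, equation \eqref{eq:r2} telescopes, and is equivalent to
\begin{equation}\label{eq:tele}
\binom{k'+l}{l}w(k,k',l)=\sum_{k''\ge k'}\binom{k''+l}{l}\bar u(k,k'',l).
\end{equation}
Also $h=\vartheta(z)^ju$. Thus all unknowns are determined by $u$.

(1) Suppose $u\ne0$ at a point with $k'=k_1$. This point is a zero of $G$, so $k_1\ne0$ and $f(k_1)\ne0$. By \eqref{eq:r3}, $g(k_1)\ne0$. By \eqref{eq:tele}, $u\ne0$ at some point with $(k,k')=(k_1,k_2)$. Continuing, we get an infinite branch through $\sigma(k_1),\sigma(k_2),\dots$. Since $h$ decays in $j$, we have $|\vartheta(z)|<1$ wherever $u\ne0$.

(2) Along the given branch choose zeros $(k_{l-1},k_l,l,z_l)$ of $G$ for $l\ge1$, starting from $k_0=0$. Put $c_0=1$ and $c_l=c_{l-1}/\binom{k_l+l}{l}$. Let $u$ take the value $c_l$ at the $l$-th zero and vanish elsewhere. Let
\[
w(k_{l-1},k',l)=c_{l-1}\Big/\binom{k'+l}{l}\qquad\text{for }0\le k'\le k_l ,
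\]
and let $w=0$ elsewhere. Then \eqref{eq:tele} and \eqref{eq:r3} hold.

For $l\ge M$ we have $\binom{k+l}{l}\ge(1+k)^M/M!$. So $c_l=O(k_l^{-M})$ for every $M$, and $u\in\mathfrak s$. Since $l\le k_{l-1}+1$, the same bound gives $w\in\mathfrak s$. Finally $h=\vartheta(z)^ju\in\mathfrak s$, because $|\vartheta(z_l)|\le\frac34$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:univ}}

\begin{proof}
Identify $\NN\times\ZZ\times\NN$ with $\NN$. Fix a computable injective numbering $\#$ of the finite sequences in $\NN\times\ZZ$ by positive integers. Let $\mathcal T$ consist of all sequences $\sigma=((a_j,b_j,c_j))_{j=1}^l$ in which every $c_j$ is odd. With $\tau=((a_j,b_j))_{j=1}^l$, put
\[
\vartheta_\sigma=(2^l\lambda-b_l)+2i\,(10^{\#\tau}\kappa-c_l).
\]
Proposition \ref{prop:tree} and Lemma \ref{lem:rec} give a family $P_{\lambda,\kappa}$. Each $S_\kappa$ is the projection of a Borel subset of the Polish space $\RR\times\cS$, so it is analytic.

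Conversely, let $S=\varphi(\NN^\NN)$ with $\varphi$ continuous. Let $\mathcal T_S$ be the set of all sequences $((\beta_j,b_j))_{j=1}^l$, where $\beta\in\NN^\NN$ and $|2^j\varphi(\beta)-b_j|\le\frac12$ for $j\le l$. If $S=\emptyset$, let $\mathcal T_S=\emptyset$. Put $\kappa=\sum_{\tau\in\mathcal T_S}10^{-\#\tau}$. Then $10^{\#\tau}\kappa$ is within $\frac19$ of an integer, and this integer is odd if and only if $\tau\in\mathcal T_S$.

If $\lambda=\varphi(\beta)$, take $a_j=\beta_j$, and let $b_j$ and $c_j$ be the nearest integers. This gives a branch on which $|\vartheta_\sigma|\le\frac12+\frac29<\frac34$. So $\lambda\in S_\kappa$.

If $\lambda\in S_\kappa$, there is a branch on which $|\vartheta_\sigma|<1$ for all large $l$. For such $l$, the odd number $c_l$ is the integer nearest to $10^{\#\tau}\kappa$, so $\tau\in\mathcal T_S$. Hence some $\beta^{(l)}$ beginning with $a_1,\dots,a_l$ satisfies $|\varphi(\beta^{(l)})-\lambda|<2^{1-l}$. By continuity $\lambda=\varphi(a_1,a_2,\dots)\in S$. Thus $S_\kappa=S$.

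For the last assertion take all labels to be zero. Then $Z(\cW P)\ne0$ if and only if $\mathcal T$ has an infinite branch. For decidable trees this property is $\Sigma_1^1$-complete, by a theorem of Kleene \cite[Chapter 16]{ro}.
\end{proof}

\subsection{Two-sided Ideals in Free $*$-Algebras}

\begin{cor}\label{cor:two}
There is a finitely generated free $*$-algebra, with a generator $e$, that has the following property. For every analytic $S\subseteq\RR$ there are two-sided $*$-ideals $J_\lambda$, with finitely many generators depending polynomially on $\lambda$, such that
\[
S=\{\lambda\mid e\notin\sqrt[\cR]{J_\lambda}\}.
\]
\end{cor}

\begin{proof}
Choose $\kappa$ with $S=S_\kappa$. Use the generators $x_j,D_j,r,e$, and put $\mathcal N=1+\sum_j(x_j^2+D_j^2)$. Let $J_\lambda$ be the $*$-ideal generated by the defining relations of $\cW$, by $\mathcal Nr-1$, and by $P_{\lambda,\kappa}e$.

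Suppose $0\ne\psi\in\cS$ and $P_{\lambda,\kappa}\psi=0$. Let $r$ act on $\cS$ as $\mathcal N^{-1}$, and let $e$ act as the orthogonal projection onto $\CC\psi$. This shows that $e\notin\sqrt[\cR]{J_\lambda}$.

Conversely, suppose $\pi(J_\lambda)u=0$ and $\pi(e)u\ne0$. Then $J_\lambda$ annihilates the cyclic subspace $\cD$ generated by $u$. On $\cD$ the operator $\mathcal N\ge1$ is surjective, hence essentially self-adjoint. Nelson's criterion \cite[Theorem 5]{ne} states that a Lie algebra of skew-symmetric operators on an invariant dense domain exponentiates to a unitary representation if its Laplacian is essentially self-adjoint. Together with the Stone--von Neumann theorem, this identifies $\cD$ with a $\cW$-module of Hilbert space valued Schwartz functions. Some coordinate of $\pi(e)u$ is then a nonzero element of $Z(\cW P_{\lambda,\kappa})$.
\end{proof}

\end{document}
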